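\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Mod}{Mod}
\newcommand{\mcg}{\Mod^{\pm}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}

\title{Finite rigid sets of complexes of regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a finite version of Ivanov's metaconjecture. A connected complex of regions with a small vertex admits an exhaustion by finite sets that are rigid for incidence-preserving embeddings if and only if it has no holes, no corks and no nested pairs.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed, connected, orientable surface of genus $g\geq 3$. A \emph{region} is the isotopy class of a compact, connected, proper subsurface of $S$ with essential boundary. A non-empty set of regions invariant under the extended mapping class group $\mcg(S)$ is the vertex set of a \emph{complex of regions} $\Gamma$, whose simplices are the sets of pairwise disjoint vertices. Treating curves as annuli, the curve complex and its separating and non-separating subcomplexes are examples.

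Ivanov proved that all automorphisms of the curve complex come from $\mcg(S)$ \cite{Iv}, and his metaconjecture predicts the same for every sufficiently rich object attached to $S$ \cite{Iv15}. Brendle and Margalit \cite{BM} established this for complexes of regions, after isolating two obstructions. A \emph{hole} is a complementary region of a vertex that contains no vertex. A \emph{cork} is an annular vertex that has a complementary region $Q$ which is itself a vertex and contains no other non-peripheral vertex. They showed that $\mathrm{Aut}(\Gamma)\cong\mcg(S)$ if $\Gamma$ is connected, has no holes or corks, and has a vertex lying non-peripherally in a region with connected boundary and genus less than $g/3$. They conjecture that the last hypothesis is unnecessary; see \cite[Conjecture 7.5]{Ma}.

A much stronger property is that a finite piece of the complex already determines the mapping class. Aramayona and Leininger found such \emph{finite rigid sets} in the curve complex and showed that they exhaust it \cite{AL1,AL2}. Related results hold for arc complexes and flip graphs \cite{Sh1,Sh2} and for pants graphs \cite{HLM}. Among complexes of regions, De Pool exhausted the non-separating curve complex by finite rigid sets \cite{DP}, and Huang and Tshishiku found one such set in the separating curve complex \cite{HT}. Each of these proofs is designed for a single kind of complex.

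In this article we determine which complexes of regions with a small vertex are exhausted by finite rigid sets. By an \emph{embedding} of a subcomplex $X\subset\Gamma$ we mean an injective map $\phi\colon X\to\Gamma$ that preserves both adjacency and non-adjacency, and we call $X$ \emph{rigid} if all of its embeddings are induced by mapping classes. Embeddings are the injective incidence-preserving maps in the sense of \cite{HT}. The papers \cite{AL1,AL2,DP} treat the larger class of locally injective maps, which we do not consider.

There is one new obstruction. Distinct vertices $u\subset v$ form a \emph{nested pair} if $u$ is not a peripheral annulus of $v$. Let $\hat g=\hat g(\Gamma)$ be the least genus of a region with connected boundary that contains a vertex, or $g$ if there is none.

\begin{theorem}\label{thm:exh}
Let $\Gamma$ be a connected complex of regions with $g\geq 4\hat g+5$. There exist finite rigid sets $X_1\subset X_2\subset\dots$ with $\bigcup X_i=\Gamma$ if and only if $\Gamma$ has no holes, no corks and no nested pairs. In that case the $X_i$ can be chosen with trivial pointwise stabilizer.
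\end{theorem}

In this range, the theorem gives an exhaustion for the complex spanned by any invariant set of curves, and for the complex spanned by any one orbit of regions with connected complement. On the other hand, the complex of all regions has no such exhaustion, although its automorphism group is $\mcg(S)$ \cite{MP}.

Our second result allows nested pairs, and needs a weaker smallness assumption. Let $s(\Gamma)$ be the least value of $|\chi(W)|$ among regions $W$ that have connected complement and contain a vertex. Every complex of regions with an edge has $s(\Gamma)\leq g-1$.

\begin{theorem}\label{thm:fr}
Let $\Gamma$ be a connected complex of regions with no holes, no corks and $s(\Gamma)\leq g-8$. Every finite subcomplex $Y$ lies in a finite subcomplex $X$ with the following property: for each embedding $\phi\colon X\to\Gamma$ there is $h\in\mcg(S)$ such that
\[\phi(v)\subset h(v)\quad\text{for all vertices } v\in Y.\]
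If $\Gamma$ has no nested pairs, we may require $\phi|_Y=h|_Y$.
\end{theorem}

\begin{corollary}\label{cor:cohopf}
Under the hypotheses of Theorem \ref{thm:fr}, every embedding $\Gamma\to\Gamma$ is induced by a unique element of $\mcg(S)$.
\end{corollary}

The corollary extends the theorem of Brendle and Margalit from automorphisms to embeddings, and contains it when $g\geq17$. It also proves their conjecture outside the range $g-7\leq s(\Gamma)\leq g-1$. Self-embeddings, usually called superinjective maps, had been classified for individual complexes; see for instance \cite{Ir,BM04,Ki}.

The proofs do not depend on the topological types of the vertices. We first pass from vertices to the dividing sets of \cite{BM}. A count of hyperbolic area, modelled on Katona's proof of the Erd\H{o}s--Ko--Rado theorem \cite{Ka}, then produces a simplicial map of arcs in one half of $S$. We study this map by flipping triangulations, as in \cite{IM,Sh1}. The exhaustion comes from generating $\Gamma$ by a variant of the rigid expansions of \cite{AL2,HH}.

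\subsection*{Plan of the paper}
Section \ref{sec:pre} collects facts on regions and arcs. Section \ref{sec:frs} treats the obstructions and reduces both theorems to a single orbit of vertices. Theorem \ref{thm:fr} and Corollary \ref{cor:cohopf} are proved in Section \ref{sec:rig}, and Theorem \ref{thm:exh} in Section \ref{sec:exh}.

\section{Preliminaries}\label{sec:pre}

Our general reference is \cite{FM}, in particular for the change of coordinates principle. Homology has coefficients in $\Z/2$, and $T_c$ is the Dehn twist about $c$.

\subsection{Regions}
Inclusion and disjointness of regions are understood up to isotopy. Two regions \emph{meet} if they are not disjoint. A finite family of regions or curves \emph{fills} a region $Q$ if its members lie in $Q$ and every region disjoint from all of them is disjoint from $Q$. We use the following standard facts.

\begin{itemize}
\item[(F1)] A finite family of regions that is connected under the relation of meeting fills either $S$ or a unique region. This region is obtained from a neighborhood of their union, in minimal position, by adding the complementary disks. It lies in every region that contains all members of the family.
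\item[(F2)] Let $v\subset Q$ be neither $Q$ nor a peripheral annulus. Then some boundary curve of $v$ is non-peripheral in $Q$. If $f$ is pseudo-Anosov on $Q$ and $n$ is large, then $v$ and $f^n(v)$ are distinct, meet, and fill $Q$.
\item[(F3)] Suppose that a curve intersects each of one or two disjoint regions in a single arc, non-separating in that region. Then the curve and the regions fill a neighborhood of their union, with complementary disks added.
\item[(F4)] Every orbit of regions contains a finite set with trivial pointwise stabilizer. Indeed, a set whose boundary curves fill $S$ has finite stabilizer, and $\mcg(S)$ has no non-trivial finite normal subgroup.
\end{itemize}

\subsection{Sides}
A \emph{side} is a region $W$ with connected complement. The closure $W^c$ of its complement is also a side, and $H_1(W)\to H_1(S)$ is injective. The \emph{type} of $W$ is the pair $(i,j)$ of genera of $W$ and $W^c$, and it determines the orbit of $W$. A side of type $(i,j)$ has $g+1-i-j$ boundary curves, and its \emph{level} is
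\[\ell(W)=|\chi(W)|=g-1+i-j.\]

Endpoints of arcs may slide along the boundary unless we say otherwise. Cutting a non-annular side $W$ along a non-separating arc $\alpha$ gives a side $W-\alpha$. Its type is $(i-1,j)$ if both endpoints of $\alpha$ lie on one boundary curve, and $(i,j+1)$ if not. For an arc $\alpha$ in $W^c$ we write $W+\alpha=(W^c-\alpha)^c$.

If $U\subset W$ are distinct sides, then $\ell(U)<\ell(W)$. If moreover $\ell(U)=\ell(W)-1>0$, then they differ by a pair of pants, and $U=W-\alpha$ for a unique non-separating arc $\alpha$.

\subsection{Bases of arcs}
Let $\Sigma$ be a side of level $N-1>0$. A \emph{basis} is a set $\Pi$ of $N$ disjoint arcs that cut $\Sigma$ into a disk. Their classes form a basis of $H_1(\Sigma,\partial\Sigma)$. Collapsing each boundary curve to a puncture, the disk becomes a $2N$-gon, whose diagonals are the remaining essential arcs disjoint from $\Pi$. A diagonal is non-separating if and only if its homology class is non-zero. An \emph{ear} is a diagonal that cuts off a triangle.

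An \emph{arc slide} replaces $a\in\Pi$ by an ear that forms a triangle with $a$ and another arc of $\Pi$. Any two bases are related by arc slides \cite[Section 3.4]{HKM}. A triangulation of $\Sigma$ has $3N-3$ arcs, and the triangulations containing a given system of arcs are connected by flips of the other arcs \cite{Ha}.

\subsection{Generators}\label{sec:gen}
View $S$ as the double of a disk with $g$ holes in a horizontal row. Let $a_i$ be the boundary of the $i$th hole. Let $m_i$ and $m_i'$ be the doubles of the vertical arcs from this hole to the bottom and top of the disk, and let $c_i$ be the double of the horizontal arc to the next hole. The twists about the Humphries curves
\[\mathcal{H}=\{a_1,\dots,a_g,\,c_1,\dots,c_{g-1},\,m_1,m_2\}\]
generate $\Mod(S)$. The twists about the curves
\begin{equation}\label{eq:gen}
c_1,\dots,c_{g-1}\quad\text{and}\quad a_i,\,m_i,\,m_i'\quad(2\leq i\leq g)
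\end{equation}
generate the mapping class group, relative to the boundary, of $S$ cut along $m_1$ \cite[Section 4.4]{FM}.

We use Putman's trick \cite{Pu}: a vertex-transitive graph is connected if every generator of the group moves a base vertex within its component. Here is a first instance.

\begin{lemma}\label{lem:conn}
If $g\geq2k+1\geq3$, the disjointness graph of sides of type $(k,g-k)$ is connected.
\end{lemma}
\begin{proof}
Let $M$ consist of the first $k$ handles. The only Humphries twist that moves $M$ is $T_{c_k}$. Both $M$ and $T_{c_k}(M)$ are disjoint from the last $k$ handles.
\end{proof}

In particular, the examples after Theorem \ref{thm:exh} are connected.

\section{Finite rigid sets}\label{sec:frs}

Subcomplexes of $\Gamma$ are always full, and we identify them with their vertex sets. We begin with the obstructions.

\begin{lemma}\label{lem:obs}
If a connected complex of regions has a hole, a cork or a nested pair, then it has no exhaustion by finite rigid sets.
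\end{lemma}
\begin{proof}
A hole or a cork gives an automorphism that exchanges two vertices and fixes the rest, and no mapping class acts in this way \cite[Section 2]{BM}. Given an exhaustion, this automorphism would agree on each $X_i$ with a mapping class. By (F4) that mapping class is eventually independent of $i$, a contradiction.

Now let $u\subset v$ be a nested pair and $X$ a finite set containing $v$. Take a pseudo-Anosov map $f$ of $v$ and a boundary curve $d$ of $u$ that is non-peripheral in $v$. A vertex $w\in X\setminus\{v\}$ that is disjoint from $v$ is disjoint from $f^n(u)$. If $w$ meets $v$, then either $w\supset v$ or some boundary curve of $w$ crosses $f^n(d)$ for all large $n$. Either way $w$ meets $f^n(u)$. So for large $n$, sending $v$ to $f^n(u)$ and fixing the other vertices is an embedding of $X$. It is not induced by a mapping class, because $u$ and $v$ are not homeomorphic.
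\end{proof}

For the rest of the paper, $\Gamma$ is connected and has no holes or corks.

\begin{definition}
A vertex $v$ is \emph{determined} by a finite set $Y$ if every embedding of $Y\cup\{v\}$ that fixes $Y$ pointwise also fixes $v$. A set of vertices is \emph{closed} if it contains all vertices determined by its finite subsets. The \emph{closure} of a set is the smallest closed set containing it.
\end{definition}

Each vertex in the closure of a set is reached from that set by adding finitely many determined vertices, one at a time.

An \emph{atom} is a side that contains a vertex and is minimal with this property. Every side that contains a vertex contains an atom.

\begin{lemma}\label{lem:atom}
An atom $A$ contains exactly one vertex $[A]$. Any other vertex is adjacent to $[A]$ if and only if it is disjoint from $A$.
\end{lemma}
\begin{proof}
This is clear if $A$ is an annulus, so assume otherwise and let $v\subset A$ be a vertex. If $v$ is an annulus, minimality implies that it is separating and is the boundary of $A$. If $v$ is not an annulus, then $v$ is a side: a complementary region of $v$ inside $A$ would be a smaller side, and would contain a vertex since there are no holes. Hence $v=A$. The two cases cannot both occur, as there are no corks. Finally, a vertex disjoint from $\partial A$ lies in $A$ or in $A^c$, which gives the second assertion.
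\end{proof}

Since $\Gamma$ has no isolated vertex, distinct atoms contain distinct vertices. The lemma has the following consequence.

\begin{itemize}
\item[(D)] Let $Q$ be a region that is disjoint from a vertex $v$ and is filled by atoms $A_1,\dots,A_k$. An embedding that fixes every $[A_i]$ sends $v$ to a vertex disjoint from $Q$. In particular, if the $A_i$ fill the complement of an atom $A$, then the $[A_i]$ determine $[A]$.
\end{itemize}

\begin{lemma}\label{lem:orbit}
\begin{enumerate}
\item For any atom $A$, the closure of the orbit of $[A]$ contains $[A']$ for every atom $A'$.
\item For every vertex $v$ there are finitely many atoms $A_i$ such that an embedding fixing every $[A_i]$ sends $v$ to a vertex contained in $v$.
\item If there are no nested pairs, the closure in (1) is all of $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $A$ and $A'$ are distinct disjoint atoms, then $A$ is not a peripheral annulus of $A'^c$, by minimality of $A'$. So translates of $A$ fill $A'^c$, and they determine $[A']$. The closure of an orbit is invariant, so it remains to show that the disjointness graph of atoms is connected.

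Let $w$ be a vertex and $Q$ a complementary region of $w$. Both sides $Q$ and $Q^c$ contain vertices, and hence atoms. Thus all atoms in $Q$ or $Q^c$ lie in one component of the graph. This component $\kappa(w)$ does not depend on $Q$, since the other complementary regions lie in $Q^c$. If $w'\subset Q$ is adjacent to $w$, then $Q^c$ lies in a complementary region of $w'$, so $\kappa(w')=\kappa(w)$. As $\Gamma$ is connected, $\kappa$ is constant. Each atom $A'$ lies in $\kappa([A'])$, and (1) follows.

(2) It suffices to force the image of $v$ to be disjoint from each complementary region $Q$ of $v$. If $Q$ is an annulus, or contains an atom that is not a peripheral annulus, then $Q$ is filled by atoms and (D) applies. Otherwise the non-separating annuli are atoms and $Q$ is a pair of pants. Fixing the three annuli of $\partial Q$ forces the image of $v$ to be $Q$ or to be disjoint from $Q$. We exclude the first option by also fixing a non-separating annulus in $Q^c$ that meets $v$.

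(3) By (1) and (2), the closure contains all annular vertices. Any other vertex $v$ contains only itself and some of its peripheral annuli. So $v$ is in the closure, by (2) and injectivity.
\end{proof}

\section{Rigidity of large finite sets}\label{sec:rig}

In this section we prove Theorem \ref{thm:fr}, so we assume $s(\Gamma)\leq g-8$. We write $\phi\colon X\to\Gamma$ for an embedding of a finite subcomplex, and we adopt the following convention.

\emph{An assertion about finitely many given vertices, sides, arcs or curves means that there is a finite set $X_0$, depending only on those objects, such that the assertion holds for all finite $X\supset X_0$ and all $\phi$.}

Each proof below uses finitely many instances of earlier assertions, chosen independently of $\phi$.

\subsection{Constructing a map of sides}

Call a side \emph{large} if it contains infinitely many vertices. There is a large side of level at most $s(\Gamma)+1$. Indeed, if $s(\Gamma)=0$ we take a one-holed torus, and otherwise we add an arc to a side realizing $s(\Gamma)$ and apply (F2).

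Let $(p,p+r)$ be the type of a large side of least level. This level is $g-1-r$, so
\[r\geq6\qquad\text{and}\qquad g\geq2p+r.\]
Let $\W$ be the set of sides of type $(i,j)$ with $p\leq i,j\leq p+r$. It is closed under complements. We can cut any $W\in\W$ down to a side of type $(p,p+r)$, one arc at a time and staying in $\W$, by first lowering $i$ and then raising $j$. In particular every $W\in\W$ is large.

For $W\in\W$, let $V(W)$ be the set of vertices of $X$ that lie in $W$ and are not peripheral annuli of $W$. By (F2) we may assume that $V(W)$ contains two distinct vertices that meet and fill $W$. Then $V(W)$ is connected under the relation of meeting, and so is $\phi(V(W))$. Every vertex of $V(W)$ is adjacent to every vertex of $V(W^c)$. By (F1), the sets $\phi(V(W))$ and $\phi(V(W^c))$ therefore fill disjoint regions $F(W)$ and $F(W^c)$. Each of these regions contains two distinct vertices that meet, and hence contains infinitely many vertices by (F2).

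We define $\Phi(W)$ to be the side whose complement is the complementary region of $F(W)$ containing $F(W^c)$. Both $\Phi(W)$ and $\Phi(W)^c$ are large, so
\begin{equation}\label{eq:level}
g-1-r\leq\ell(\Phi(W))\leq g-1+r.
\end{equation}

\begin{lemma}\label{lem:Phi}
Let $W,W'\in\W$. Then:
\begin{enumerate}
\item $\Phi(W)\subset\Phi(W')$ if and only if $W\subset W'$;
\item $\ell(\Phi(W))=\ell(W)$;
\item $\Phi(W^c)=\Phi(W)^c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $W\subset W'$, then $F(W)\subset F(W')$ and $F(W'^c)\subset F(W^c)$. So $\Phi(W')^c$ is disjoint from $F(W)$ and lies in the same complementary region of $F(W)$ as $F(W^c)$. That is, $\Phi(W')^c\subset\Phi(W)^c$.

If $W\not\subset W'$, then $W$ meets $W'^c$, so some $v\in V(W)$ meets some $w\in V(W'^c)$. We may take $v\neq w$, since each vertex of $V(W)$ meets another one. Then $\phi(v)\subset\Phi(W)$ meets $\phi(w)\subset\Phi(W')^c$, and so $\Phi(W)\not\subset\Phi(W')$.

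(2) Cutting down $W$ and $W^c$, we place $W$ in a chain in $\W$ with one side of each level from $g-1-r$ to $g-1+r$. By (1) its image is a strictly increasing chain. By \eqref{eq:level} all levels are preserved.

(3) The side $\Phi(W)$ contains $F(W)$ and is disjoint from $F(W^c)$, so it lies in $\Phi(W^c)^c$. These two sides have the same level by (2).
\end{proof}

\subsection{Detecting disjoint arcs}

Fix a hyperbolic metric on $S$. Neither $\Phi(W)$ nor its complement is an annulus, so we may realize $\Phi(W)$ as a subsurface with geodesic boundary. Its area is $2\pi\ell(W)$, and inclusions of such sides become inclusions of sets.

\begin{lemma}\label{lem:area}
Let $W$ be a side of type $(p,p+e)$, where $3\leq e\leq6$, with an even number of boundary curves. Let $\alpha,\beta$ be disjoint arcs in $W^c$ whose endpoints lie on four different boundary curves. Then the pairs of pants $\Phi(W+\alpha)\setminus\Phi(W)$ and $\Phi(W+\beta)\setminus\Phi(W)$ have disjoint interiors.
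\end{lemma}
\begin{proof}
Let $d+3$ be the number of boundary curves of $W$, so that $d\geq1$ is odd. Put $n=2g-2$ and $m=\ell(W)+1$. Then $m=g-e=2p+d+2$ is odd.

Take pairs of pants $P_i$ for $i\in\Z/n$. Glue each $P_i$ to $P_{i+1}$ along one boundary curve, and for even $i$ glue the third boundary curve of $P_i$ to that of $P_{i+d}$, respecting orientations. We identify the resulting surface with $S$ and write
\[U[i,j)=P_i\cup\dots\cup P_{j-1}.\]
If $d<j-i<n-d$, this is a side with $2+k(i)+k(j)$ boundary curves, where $k(i)$ counts the even integers in $[i-d,i-1]$. Thus $k(i)=(d+1)/2$ for odd $i$, and $k(i)=(d-1)/2$ for even $i$.

It follows that $U[1,m)$ has the same type as $W$, and each of $P_0$ and $P_m$ is attached to it along two curves. By change of coordinates we may assume that
\[W=U[1,m),\qquad W+\alpha=U[0,m),\qquad W+\beta=U[1,m+1).\]
If $m\leq j-i\leq n-m$, then $U[i,j)$ has between $d+1$ and $d+3$ boundary curves. Since $n-m=2(p+e)+d$, its genus lies between $p$ and $p+e$. The same holds for its complement, so $U[i,j)\in\W$.

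Start from $U[0,m)$, remove $P_0$, and add $P_m$. Next, alternately add a pair of pants at the upper end of the interval and remove one at the lower end, until reaching $U[m,2m)$. Finally, add pairs of pants until reaching $U[m,n)=U[0,m)^c$. This sequence stays in $\W$ and has exactly $n$ steps.

Apply $\Phi$. By Lemma \ref{lem:Phi}, each step adds or removes a set of area $2\pi$, and the last side is the complement of the first. So these $n$ sets cover $S$ up to measure zero. As $S$ has area $2\pi n$, their interiors are pairwise disjoint. The first two are the sets in the statement.
\end{proof}

Choose $\gamma\in\{p+2,p+3\}$ so that $b=g-p-2-\gamma$ is even. Then $b\geq2$. A \emph{middle side} is a side of type $(\gamma,p+3)$; it has $b$ boundary curves. A middle side lies in $\W$, and so does any side obtained from it by cutting along one or two arcs.

Fix a middle side $\Sigma$ and put $\Sigma'=\Phi(\Sigma)$. For each non-separating arc $\alpha$ of $\Sigma$, Lemma \ref{lem:Phi} gives a unique non-separating arc $\theta(\alpha)$ of $\Sigma'$ such that
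\[\Phi(\Sigma-\alpha)=\Sigma'-\theta(\alpha).\]
It also shows that distinct arcs have distinct images.

\begin{lemma}\label{lem:disj}
If $\alpha$ and $\beta$ are disjoint non-separating arcs of $\Sigma$, then $\theta(\alpha)$ and $\theta(\beta)$ are disjoint.
\end{lemma}
\begin{proof}
Put $J=\Sigma^c$ and $t=\min(b,4)$. Choose $t$ boundary curves of $J$ that carry all endpoints of $\alpha$ and $\beta$. Since $J$ has genus $p+3$, we can write $J=C\cup W$, where $C$ is a sphere with $t+4$ holes containing the chosen curves, and $W$ is a connected surface of genus $p$ glued to the other four boundary curves of $C$. The side $W$ has type $(p,\gamma+t-1)$ and $b-t+4$ boundary curves.

Extend $\alpha$ and $\beta$ through $C$ to disjoint arcs $\hat\alpha,\hat\beta$ of $W^c$ that end on these four different curves. By Lemma \ref{lem:area}, the interiors $A$ of $\Phi(W+\hat\alpha)\setminus\Phi(W)$ and $B$ of $\Phi(W+\hat\beta)\setminus\Phi(W)$ are disjoint.

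The side $W+\hat\alpha$ lies in $J+\alpha$ but not in $J$. By Lemma \ref{lem:Phi}, the set $A\cap\operatorname{int}\Sigma'$ is non-empty and lies in the open pair of pants
\[P=\operatorname{int}\Sigma'\setminus\Phi(\Sigma-\alpha).\]
We claim that some essential arc $\delta$ of $\Sigma'$ has its interior in $A\cap P$. This is clear if $P\subset A$. Otherwise a boundary geodesic of $A$ enters $P$. It stays in $\Phi(J+\alpha)$, and $P$ contains no simple closed geodesic, so it contains a geodesic arc in $P$ with endpoints on $\partial\Sigma'$. This arc is essential, and we push it slightly into $A$.

By the classification of arcs in a pair of pants, there are two possibilities. Either $\delta=\theta(\alpha)$, or $\theta(\alpha)$ joins two boundary curves of $\Sigma'$ and $\delta$ is the loop that runs along $\theta(\alpha)$ and encircles one of them. In both cases every arc disjoint from $\delta$ is disjoint from $\theta(\alpha)$.

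Likewise, $B$ contains an arc $\delta'$ such that every arc disjoint from $\delta'$ is disjoint from $\theta(\beta)$. Since $\delta'$ is disjoint from $\delta$, it is disjoint from $\theta(\alpha)$. Hence $\theta(\alpha)$ is disjoint from $\theta(\beta)$.
\end{proof}

\subsection{Constructing homeomorphisms of middle sides}

\begin{lemma}\label{lem:homeo}
There is a homeomorphism $h_\Sigma\colon\Sigma\to\Sigma'$ such that $h_\Sigma(\alpha)=\theta(\alpha)$ for each given non-separating arc $\alpha$.
\end{lemma}
\begin{proof}
Put $N=2\gamma+b-1\geq5$. Let $\Pi$ be a basis of $\Sigma$ whose polygon $P$ has boundary word
\[e_1\cdots e_b\,s_2\cdots s_{2\gamma}\;e_b^{-1}\cdots e_1^{-1}\,s_2^{-1}\cdots s_{2\gamma}^{-1}.\]
This is the $4\gamma$-gon with opposite edges identified and one pair of edges subdivided. The two occurrences of $s_2$ separate the two occurrences of every other letter. So every diagonal of $P$ has non-zero homology class, and is non-separating.

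\emph{Step 1: $\theta(\Pi)$ is a basis.} Since $\ell(\Sigma')=\ell(\Sigma)$, the map $\theta$ sends triangulations containing $\Pi$ to triangulations containing $\theta(\Pi)$, and flips to flips. Every diagonal in a triangulation of $P$ can be flipped, and no arc can be flipped in two ways. By flip connectivity, every triangulation containing $\theta(\Pi)$ is an image, and all of its arcs outside $\theta(\Pi)$ can be flipped.

Thus $\theta$ is a bijection from the diagonals of $P$ to the arcs disjoint from, and not in, $\theta(\Pi)$, and it preserves crossing in both directions. The crossing graph of the diagonals is connected, so these arcs lie in a single complementary piece $P'$ of $\theta(\Pi)$. A piece with finitely many arcs is a polygon or a once-punctured polygon. The latter has a triangulation with an arc that cannot be flipped, so $P'$ is a polygon. Its triangulations have $2N-3$ diagonals, so it has $2N$ edges. These account for both copies of every arc of $\theta(\Pi)$, and $P'$ is the only piece.

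\emph{Step 2: the homeomorphism.} The ears are the diagonals that cross the fewest others. Two ears cross exactly when they cut off consecutive corners, and a diagonal is determined by the two ears that it crosses. Hence $\theta$ is induced on diagonals by a combinatorial isomorphism $\sigma\colon P\to P'$.

Let an ear $\delta$ of $P$ cut off edges labelled by $s,s'\in\Pi$, and let $\theta(\delta)$ cut off edges labelled by $t,t'\in\theta(\Pi)$. Note that $s\neq s'$. The side $\Sigma-s-s'$ lies in $\Sigma-\delta$, so $U=\Phi(\Sigma-s-s')$ is disjoint from $\theta(s)$, $\theta(s')$ and $\theta(\delta)$. Now $H_1(U)$ has dimension $N-2$ and injects into $H_1(\Sigma')$. Its annihilator in $H_1(\Sigma',\partial\Sigma')$ is therefore spanned by $[\theta(s)]$ and $[\theta(s')]$. It contains the non-zero class $[\theta(\delta)]=[t]+[t']$, and so
\[\{t,t'\}=\{\theta(s),\theta(s')\}.\]
Applied at both ends of an edge labelled $s_3$, this shows that $\sigma$ sends that edge to one labelled $\theta(s_3)$. Continuing around $P$, we see that $\sigma$ respects all labels. Orientability dictates how equally labelled edges are glued. So $\sigma$ descends to a homeomorphism $h_\Sigma$ that agrees with $\theta$ on $\Pi$ and its diagonals.

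\emph{Step 3: the other arcs.} Put $\theta'=h_\Sigma^{-1}\theta$. Call a basis \emph{fixed} if $\theta'$ fixes its arcs and its non-separating diagonals. Every non-separating arc belongs to a basis, so it is enough to show that an arc slide takes a fixed basis to a fixed basis.

Let $\Pi_1$ be the new basis. The discarded arc is an ear of $\Pi_1$. Number the corners of the new polygon $0,\dots,2N-1$, so that this ear cuts off the corner $0$. The arcs of $\Pi_1$, and its non-separating diagonals that avoid the corner $0$, are disjoint from the old basis and hence fixed. By injectivity, $\theta'$ permutes the non-separating diagonals of the form $(0,i)$.

Suppose that $\theta'(0,i)=(0,j)$ with $i<j$. Every diagonal $(u,v)$ with $i\leq u<j<v\leq2N-1$ is disjoint from $(0,i)$ and crosses $(0,j)$, so it must be separating. But two diagonals whose classes differ by that of a single edge cannot both be separating. There is thus only one choice of $(u,v)$, which means that $i=2N-3$ and $j=2N-2$. Symmetrically, $j<i$ forces $i=3$ and $j=2$. A non-trivial permutation would then send $2N-3$ to $2N-2$, and $2N-2$ to a smaller index, which is impossible as $2N-2\neq3$. So $\Pi_1$ is fixed.
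\end{proof}

\subsection{Gluing the homeomorphisms}

Let $\varepsilon_\Sigma=\pm1$ record whether $h_\Sigma$ preserves the orientation of $S$. Say that a region \emph{carries} a curve if the curve is non-separating in that region. If $\Sigma$ carries curves $a$ and $c$ that intersect once, then
\begin{equation}\label{eq:twist}
h_\Sigma(T_c^{\pm1}(a))=T_{h_\Sigma(c)}^{\pm\varepsilon_\Sigma}(h_\Sigma(a)).
\end{equation}

\begin{lemma}\label{lem:indep}
If two middle sides $\Sigma,\Sigma_1$ carry a curve $c$, then $h_\Sigma(c)=h_{\Sigma_1}(c)$ and $\varepsilon_\Sigma=\varepsilon_{\Sigma_1}$.
\end{lemma}
\begin{proof}
Call $\Sigma$ and $\Sigma_1$ \emph{neighbors} if there is a side $H=\Sigma-\alpha=\Sigma_1-\alpha_1$ that carries $c$. We treat this case first.

A non-separating arc $\beta$ of $H$ extends to an arc of $\Sigma$ disjoint from $\alpha$. The side $\Phi(H-\beta)$ is disjoint from $\theta(\alpha)$ and $\theta(\beta)$, so it lies in $h_\Sigma(H-\beta)$. Their levels agree. The same applies to $\Sigma_1$, and hence
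\[h_\Sigma(H-\beta)=\Phi(H-\beta)=h_{\Sigma_1}(H-\beta).\]
Also $h_\Sigma(H)=h_{\Sigma_1}(H)$. A curve carried by $H$ is the only non-peripheral curve of $H$ disjoint from a suitable finite set of non-separating arcs. So $h_\Sigma$ and $h_{\Sigma_1}$ agree on any given curve carried by $H$. Their signs agree by \eqref{eq:twist}.

It remains to show that the middle sides carrying $c$ are connected under the neighbor relation. Take $c=m_1$. The mapping class group of $S$ cut along $m_1$ acts transitively on these sides. As a base vertex, take the middle side $\Sigma_0$ that contains the first $\gamma$ handles and is bounded by
\[m'_{\gamma+1},\;c_{\gamma+1},\dots,c_{\gamma+b-2},\;m_{\gamma+b-1}.\]
The only curves in \eqref{eq:gen} that cross $\partial\Sigma_0$ are $a_{\gamma+1},\dots,a_{\gamma+b-1}$. Each of them intersects $\Sigma_0$ in one arc $\alpha$ joining two different boundary curves. The corresponding twist fixes $\Sigma_0-\alpha$, which contains the first handle, and so moves $\Sigma_0$ to a neighbor. Putman's trick concludes the proof.
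\end{proof}

\begin{lemma}\label{lem:global}
There is $h\in\mcg(S)$ such that $\Phi(\Sigma)=h(\Sigma)$ for each given middle side $\Sigma$.
\end{lemma}
\begin{proof}
For a non-separating curve $c$, put $f(c)=h_\Sigma(c)$, where $\Sigma$ is a middle side carrying $c$. Since $\gamma\geq2$, two curves are carried by a common middle side if they intersect once, or if they are disjoint with connected complement. Any two non-separating curves are joined by a sequence in which consecutive curves intersect once. So all the signs $\varepsilon_\Sigma$ have a common value $\varepsilon$.

Any two Humphries curves are carried by a common middle side. Hence $f(\mathcal H)$ has the same intersection pattern as $\mathcal H$, namely a tree with a single branch point, of valence three. There is therefore a homeomorphism of sign $\varepsilon$ between regular neighborhoods of the two systems that induces $f$. Both neighborhoods have genus $g$, so their complements are unions of disks, and the homeomorphism extends to $h\in\mcg(S)$.

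Suppose that $h=f$ on $\psi(\mathcal H)$ for some $\psi\in\Mod(S)$, and let $c\in\mathcal H$. Each new curve of $\psi T_c^{\pm1}(\mathcal H)$ has the form $T_{\psi(c)}^{\pm1}(a)$, where $a\in\psi(\mathcal H)$ intersects $\psi(c)$ once. By \eqref{eq:twist}, $h=f$ on $\psi T_c^{\pm1}(\mathcal H)$. By induction on word length, $h=f$ on any given non-separating curve. Finally, a middle side $\Sigma$ is filled by finitely many curves that it carries, so $h(\Sigma)=h_\Sigma(\Sigma)=\Phi(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fr}]
Take $h$ from Lemma \ref{lem:global} and replace $\phi$ by $h^{-1}\phi$. Then $\Phi(\Sigma^c)=\Sigma^c$ for each given middle side $\Sigma$.

The complement of a middle side is large, so it contains an atom. Let $A$ be any atom in the orbit of this one. There is a middle side $\Sigma$ such that $A\subset\Sigma^c$ and $[A]$ is not a peripheral annulus of $\Sigma^c$. Indeed, the last condition can fail only if $A$ is a non-separating annulus, and $\Sigma^c$ has positive genus. By (F2), finitely many such middle sides fill $A^c$. For each of them,
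\[\phi([A])\subset F(\Sigma^c)\subset\Phi(\Sigma^c)=\Sigma^c.\]
So $\phi([A])$ lies in $A$, and equals $[A]$.

Thus $\phi$ fixes any given finite subset of the orbit of $[A]$, and hence of its closure. By Lemma \ref{lem:orbit}, for $X$ large enough, $\phi$ fixes the vertices of any given finite set of atoms and sends each $v\in Y$ into $v$. If there are no nested pairs, it fixes $Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cohopf}]
Apply the preceding proof to the restrictions of an embedding $\phi\colon\Gamma\to\Gamma$ to larger and larger finite sets. The resulting mapping classes eventually agree with $\phi$ on the vertices of any given finite set of atoms. By (F4) they are eventually equal to a single $h$. So $\psi=h^{-1}\phi$ satisfies $\psi(v)\subset v$ for every vertex $v$.

If $\psi$ is not the identity, choose $v$ minimal under inclusion with $\psi(v)\neq v$. Then $\psi$ fixes $\psi(v)$, contradicting injectivity. Uniqueness follows from (F4).
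\end{proof}

\section{Finite rigid exhaustion}\label{sec:exh}

Theorem \ref{thm:fr} controls an embedding only on part of its domain. To obtain rigid sets, we show that an orbit of atoms lies in the closure of a finite set.

Assume $g\geq4\hat g+5$. Fix the orbit of an atom that lies in a side of type $(\hat g,g-\hat g)$. In this section all atoms belong to that orbit, and we identify them with their vertices. By (D), an atom belongs to a closed set $\K$ as soon as its complement is filled by atoms of $\K$.

\subsection{Atoms with one band}

Let $K$ be a side of genus $2\hat g$ with two boundary curves $x$ and $y$, and put $Z=K^c$. The genus of $Z$ is $z=g-2\hat g-1\geq2\hat g+4$. An arc in $Z$ is \emph{spanning} if it joins $x$ to $y$, and a basis of $Z$ is spanning if all of its $2z+1$ arcs are.

\begin{lemma}\label{lem:harer}
Every spanning arc belongs to a spanning basis. Any two spanning bases are joined by a sequence of spanning bases in which each new arc is disjoint from the previous basis.
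\end{lemma}
\begin{proof}
We use the following theorem of Harer \cite[Theorem 1.4]{Har}; see also \cite[Theorem 4.8]{Wa}. Let $\Delta_0,\Delta_1$ be disjoint, non-empty, finite subsets of the boundary of a connected surface of genus $k$, and let $q$ be the number of boundary curves that they meet. Then the complex of non-separating systems of arcs from $\Delta_0$ to $\Delta_1$ is $(2k+q-3)$-connected.

If every boundary curve is marked, a basis has $2k+q-1$ arcs. Apply the theorem to $Z$ with one point on each of $x$ and $y$, and to the surfaces obtained by cutting $Z$ along non-separating systems. The link of a system that is not a basis is then non-empty, and it is connected if at least two arcs are missing. So every system extends to a basis, and any two bases are joined by changing one arc at a time.

The common arcs of two consecutive bases cut $Z$ into an annulus. On each of its boundary curves, marked points from $x$ and $y$ alternate. Any two spanning arcs across this annulus are related by moving one endpoint by two steps, or both endpoints by one step in the same direction, finitely many times. Each such move gives a spanning arc disjoint from the previous one.
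\end{proof}

Choose disjoint sides $B_1,B_2\subset K$ of type $(\hat g,g-\hat g)$ and atoms $A_i\subset B_i$. Choose disjoint curves $e_1,e_2$ such that $e_i$ misses $B_{3-i}$, intersects $A_i$ in one non-separating arc, and intersects $Z$ in one spanning arc. The atom $T_{e_i}(A_i)$ intersects $Z$ in a single band. Put
\[J_i=T_{e_i}(A_i)\cap K,\qquad O_i=\overline{K\setminus J_i}.\]
The sets $J_1$ and $J_2$ are disjoint. Each touches $x$ in one interval and $y$ in one interval, which we call its \emph{feet}.

An \emph{$i$-arc} is an arc in $Z$ joining the feet of $J_i$, up to isotopy keeping its endpoints in the feet. For an $i$-arc $\alpha$, let $u(\alpha)$ be the union of $J_i$ and a band along $\alpha$. This is an atom, because the mapping class group $\Mod(Z)$, relative to the boundary, is transitive on $i$-arcs. For a spanning arc $a$ with free endpoints, let
\[E(a)=\{u(\alpha)\mid \alpha\text{ is a $1$-arc or a $2$-arc in the class of } a\}.\]
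These atoms lie in $K+a$.

Take a curve in $A_i$ that crosses $e_i$ once, and let $\rho_i\subset J_i$ be the part in $K$ of its image under $T_{e_i}$. The arc $\rho_i$ joins the feet of $J_i$ and has odd intersection with the original curve. So it is non-separating in $K$ and in $O_{3-i}$.

The connected surface $u(\alpha)^c$ consists of $O_i$ and $Z-\alpha$, glued along two intervals, and $\rho_{3-i}$ joins these intervals within $O_i$. Hence $O_i$ is connected. It is a side containing $B_{3-i}$. By (F2), there is a finite set $Y_K$ of atoms in $K$ that contains families filling $O_1$, $O_2$ and $K$.

\begin{lemma}\label{lem:basis}
Let $\K$ be a closed set that contains $Y_K$, and contains $E(a)$ for every arc $a$ of some spanning basis. Then, for every spanning arc $a_0$, it contains all atoms in $Z-a_0$.
\end{lemma}
\begin{proof}
We first show that $E(a)\subset\K$ for every spanning arc $a$. By Lemma \ref{lem:harer} and induction, we may assume that $a$ is disjoint from the given basis.

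Let $\alpha$ be an $i$-arc in the class of $a$. Sliding endpoints, represent the basis by $(3-i)$-arcs $\beta_j$ that are disjoint from $\alpha$ and from each other. The atom $u(\beta_j)\in\K$ lies in $u(\alpha)^c$ and contains the curve $\rho_{3-i}\cup\beta_j$. Add these curves to $O_i$ one at a time. By (F3), they fill, together with $O_i$, a neighborhood of $O_i\cup\bigcup\beta_j$. Since the $\beta_j$ cut $Z$ into a disk containing $\alpha$, this neighborhood is $u(\alpha)^c$. Hence $u(\alpha)\in\K$.

Now let $w\subset Z-a_0$ be an atom. As $w$ is a side and $Z-a_0$ has connected boundary, $Z\setminus w$ is connected. A maximal system of disjoint, non-isotopic spanning arcs in $Z\setminus w$ cuts it into disks and annuli around the curves of $\partial w$. Represent these arcs by $1$-arcs $\beta_j$. By (F3), the side $K$ and the atoms $u(\beta_j)$ fill $w^c$. So $w\in\K$.
\end{proof}

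\begin{lemma}\label{lem:twist}
For every spanning arc $a$, the set $E(a)$ lies in the closure of a finite set.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the bipartite graph in which a $1$-arc and a $2$-arc are adjacent if they are disjoint and their union does not separate $Z$. We claim that $\mathcal B$ is connected.

Identify $Z$ with a closed surface of genus $z+1$ cut along $m_1$, as in Section \ref{sec:gen}. The curve $a_1$ gives a $1$-arc $\alpha$ that crosses $c_1$ once and misses the other curves of \eqref{eq:gen}. Cutting $Z$ along $\alpha\cup c_1$ leaves a connected surface with two boundary curves, and an arc between them gives a $2$-arc $\beta$ that is adjacent to $\alpha$ and misses $c_1$. Thus every generator of $\Mod(Z)$ fixes $\alpha$ or $\beta$. The translates of this edge therefore form a connected subgraph, and it contains all vertices. This proves the claim.

For each spanning arc $a'$, choose a finite set $Y(a')$ of atoms that fills $Z-a'$. Let $\alpha$ be an $i$-arc in the class of $a'$, and let $\beta$ be adjacent to $\alpha$. By (F3), the regions $O_i$ and $Z-\alpha$ together with the curve $\rho_{3-i}\cup\beta$ fill $u(\alpha)^c$. So
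\begin{equation}\label{eq:edge}
u(\alpha)\text{ is determined by }Y_K\cup Y(a')\cup\{u(\beta)\}.
\end{equation}

The group $\Lambda=\langle T_x,T_y\rangle<\Mod(Z)$ acts on $\mathcal B$. It preserves the free class of every arc, and is transitive on the $i$-arcs in a given class. Take a $1$-arc $\alpha_1$ and a $2$-arc $\alpha_2$ in the class of $a$, and a finite connected subgraph $\mathcal B_0$ containing $\alpha_1$, $\alpha_2$, $T_x(\alpha_1)$ and $T_y(\alpha_1)$. The subgraph $\Lambda\mathcal B_0$ is connected, contains all arcs in the class of $a$, and involves only finitely many free classes $a'$. By \eqref{eq:edge}, $E(a)$ lies in the closure of the union of $\{u(\alpha_1)\}$, $Y_K$ and these finitely many sets $Y(a')$.
\end{proof}

\subsection{Constructing the exhaustion}

\begin{lemma}\label{lem:fg}
The chosen orbit of atoms lies in the closure of a finite set.
\end{lemma}
\begin{proof}
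In this proof, the letters $L$ and $M$ denote sides with connected boundary and of genus $2\hat g+1$ and $2\hat g+2$, respectively. Given a closed set $\K$, call $L$ \emph{good} if $\K$ contains every atom in $L^c$. Every $L$ has the form $K+a_0$ for some $K$ and $a_0$ as above. By Lemmas \ref{lem:basis} and \ref{lem:twist}, any finitely many sides $L$ are good for the closure of a suitable finite set.

For each $M$, choose a basis $\delta_1,\dots,\delta_k$ whose endpoints appear along $\partial M$ in the order $1,\dots,k,1,\dots,k$, and choose sides $L_j(M)\subset M-\delta_j$. We claim that if all the $L_j(M)$ are good, then so is every $L\subset M^c$.

Write $L=K+a_0$, so that $M\subset Z=K^c$. Choose a side $N\subset Z\setminus M$ with connected boundary such that $Z\setminus(M\cup N)$ is a four-holed sphere. Run the first $k$ endpoints of the $\delta_j$ in parallel to $x$, and the last $k$ in parallel to $y$. Do the same with a similar basis of $N$, and add one spanning arc that misses $M\cup N$. This gives $2z+1$ disjoint spanning arcs with independent homology classes, that is, a spanning basis. For each of its arcs $a$, the side $K+a$ is disjoint from some $L_j(M)$. Hence $\K$ contains $Y_K$ and $E(a)$. By Lemma \ref{lem:basis}, $L$ is good, as claimed.

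Now fix $M_0$, and let $\K$ be the closure of a finite set for which all the $L_j(M_0)$ are good. Since $g\geq2(2\hat g+2)+1$, the disjointness graph of the sides $M$ is connected, by Lemma \ref{lem:conn}. Applying the claim along paths, we find that every $L$ is good. Every atom is disjoint from some $L$, and so belongs to $\K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exh}]
The conditions are necessary by Lemma \ref{lem:obs}. Suppose that they hold. By Lemmas \ref{lem:fg} and \ref{lem:orbit}, $\Gamma$ is the closure of a finite set $Y$. By (F4) we may assume that $Y$ has trivial pointwise stabilizer. List the remaining vertices as $v_1,v_2,\dots$, in such a way that each $v_n$ is determined by $Y\cup\{v_1,\dots,v_{n-1}\}$.

Since $s(\Gamma)\leq2\hat g-1\leq g-8$, Theorem \ref{thm:fr} gives a finite set $X\supset Y$ all of whose embeddings agree on $Y$ with a mapping class. Choose $n_0$ with $X\subset Y\cup\{v_1,\dots,v_{n_0}\}$, and put
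\[X_i=Y\cup\{v_1,\dots,v_{n_0+i}\}.\]
If $\phi$ is an embedding of $X_i$, there is a unique $h\in\mcg(S)$ such that $h^{-1}\phi$ fixes $Y$. Then $h^{-1}\phi$ fixes $v_1,v_2,\dots,v_{n_0+i}$ in turn. So each $X_i$ is a finite rigid set with trivial pointwise stabilizer, and these sets exhaust $\Gamma$.
\end{proof}

\end{document}
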